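\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\alc}{\mathbf a}
\newcommand{\kk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fz}{\mathfrak z}
\newcommand{\ep}{\epsilon}
\newcommand{\cw}[1]{\omega_{#1}^\vee}
\newcommand{\scon}{{\rm sc}}
\newcommand{\der}{{\rm der}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Fl}{{\rm Fl}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\SU}{{\rm SU}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ord}{ord}
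\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Normality of local models at arbitrary parahoric level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the normal local models of absolutely almost simple groups when the residue characteristic divides the order of the fundamental group. The parahoric level and the cocharacter are arbitrary, and in equal characteristic so is the ramification. The answer depends on the level, and non-normal local models occur even for split groups and minuscule cocharacters. As a special case we complete the classification of normal Schubert varieties in twisted affine Grassmannians.
\end{abstract}

\maketitle

\section{Introduction}

Local models govern the singularities of Shimura varieties and of moduli of shtukas with parahoric level. They are closures of Schubert varieties in Beilinson--Drinfeld Grassmannians, constructed by Zhu \cite{Zhu} and Richarz \cite{Ric} in equal characteristic, and by Pappas--Zhu \cite{PZ} and Levin \cite{Lev} in mixed characteristic. Their normality is proved in \cite{Zhu,PZ,Lev,FHLR}, building on the work of Faltings \cite{Fal} and Pappas--Rapoport \cite{PR} on Schubert varieties. These theorems assume that the residue characteristic $p$ does not divide $\#\pi_1(G_\der)$.

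Haines--Louren\c co--Richarz \cite{HLR} discovered that normality usually fails when $p\mid\#\pi_1(G_\der)$. This left the problem of deciding exactly when it holds. Bieker--Richarz \cite{BR} solved it for Schubert varieties in the affine Grassmannian of a split semisimple group. Bieker \cite{Bie} extended their classification to tamely ramified groups, and treated local models at absolutely special level and in rank one. Here we solve the problem for local models at every parahoric level, and we include wild ramification.

\subsection{Results}
Let $K$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p>0$. Let $\mathbb G$ be a connected reductive group over a finite separable extension $K'$ of $K$. We assume that $\mathbb G$ is absolutely almost simple, meaning that its absolute Dynkin diagram is connected. If ${\rm char}(K)=0$, we also assume that $\mathbb G$ is tamely ramified. A geometric conjugacy class of cocharacters of $\Res_{K'/K}\mathbb G$ and a facet $\ff$ of the building determine a local model $M$. We mean the closure itself, without any normalization.

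The special fiber of $M$ lies in the affine flag variety $\Fl_{G,\ff}$ of a group $G$ over $F=k(\!(t)\!)$ which has the same root datum and inertia action as $\mathbb G$. In equal characteristic $F=K'$ and $G=\mathbb G$. The class of cocharacters gives a dominant coweight $\mu$ of the \'echelonnage root system of $G$. We number roots as in \cite{Bou}, and write $v_0,\dots,v_n$ for the vertices of an alcove whose closure contains $\ff$.

Two families of ramified groups need more notation. For unitary groups in $N=2n$ or $2n+1$ variables, and for groups of type ${}^2D_{n+1}$, write $\mu=(\mu_1\geq\dots\geq\mu_n\geq0)$ and $|\mu|=\sum\mu_a$.
\begin{itemize}
\item In the unitary case $\mu\in\Z^n$, and signature $(N-r,r)$ with $r\le n$ gives $(1^r,0^{n-r})$. A vertex is \emph{symplectic}, respectively \emph{orthogonal}, if the reductive quotient of its parahoric in $\SU_N$ is ${\rm Sp}_{2n}$, respectively $\SO_N$.
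\item In type ${}^2D_{n+1}$ one has $\mu\in\Z^n$ or $\mu\in(\frac12+\Z)^n$. We let $m(\ff)$ be the least value of $\min(j,n-j)$ on the vertices $v_j$ of $\ff$.
\end{itemize}
These groups carry an invariant $e(G)\in\{1,2\}$, defined in Section \ref{s:kernel}. It equals $1$ if $p\neq2$. If $p=2$ and $G$ is semisimple, it equals $1$ exactly when $4\mid\#\pi_1(G)$, see Lemma \ref{l:e}.

\begin{theorem}[Section \ref{s:class}]\label{t:main}
Assume $p\mid\#\pi_1(G_\der)$ and $\mu\neq0$. The local model $M$ is normal exactly in the following cases.
\begin{enumerate}
\item $G$ is split, $\ff$ has a special vertex, and the Schubert variety $\Gr_{G,\leq\mu}$ is normal. \textup{(}These pairs $(G,\mu)$ are listed in \cite[Theorem 1.1]{BR} and \cite[Theorem 1.3]{Bie}.\textup{)}
\item $G$ is split and $\mu$ is minuscule, with the following exception: $G_\der$ is $\SO_{2n}$ or ${\rm PSO}_{2n}$, $\mu\in\{\cw{n-1},\cw n\}$, and all vertices of $\ff$ are among $v_3,\dots,v_{n-3}$.
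\item $G$ is ramified unitary with $N\geq3$ and $e(G)=1$, and
\begin{itemize}
\item $\mu=(1,0,\dots,0)$ and $\ff$ is not the orthogonal vertex, or
\item $\mu_1=1$, $\ff$ has a symplectic vertex, and $N$ or $|\mu|$ is odd.
\end{itemize}
\item $G$ is ramified unitary with $e(G)=2$ \textup{(}so $p=2$ and $N\geq4$ is even\textup{)}, and
\begin{itemize}
\item $\mu_1=1$, or
\item $\mu_1=2$, $\ff$ has a symplectic vertex, and $|\mu|$ is odd.
\end{itemize}
\item $G$ is of type ${}^2D_{n+1}$ with $n\geq3$ \textup{(}so $p=2$\textup{)}, and
\begin{itemize}
\item $\mu\in\Z^n$ and $|\mu|<e(G)$, or
\item $\mu\notin\Z^n$ and $|\mu|-\frac n2+m(\ff)<e(G)$.
\end{itemize}
\end{enumerate}
\end{theorem}

In particular $M$ is never normal in types ${}^3D_4$ and ${}^2E_6$, and the list is the same in equal and in mixed characteristic. The exception in (2) begins with $D_6$. It accounts for all failures of normality for unramified Shimura data:

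\begin{corollary}[Section \ref{s:cor}]\label{c:unram}
Let $M$ be the local model of any split reductive $K$-group, a minuscule cocharacter and a facet. Call a simple factor \emph{exceptional} if it has type $D_n$, its coweight is $\cw{n-1}$ or $\cw n$, and all vertices of its facet are among $v_3,\dots,v_{n-3}$. Then $M$ is non-normal if and only if $p=2$ and $\ker(G_\scon\to G_\der)$ meets nontrivially the product of the groups $\ker({\rm Spin}_{2n}\to\SO_{2n})$ over the exceptional factors.
\end{corollary}

At special vertices we obtain the cases left open in \cite{BR,Bie}.

\begin{corollary}\label{c:grass}
Let $G$ be absolutely almost simple over $F$ with $p\mid\#\pi_1(G_\der)$, let $\ff$ be a special vertex, and let $\mu\neq0$. The Schubert variety of $\mu$ in $\Fl_{G,\ff}$ is normal if and only if $(G,\mu,\ff)$ occurs in Theorem \ref{t:main}.
\end{corollary}

For instance, the quasi-minuscule Schubert variety of a wildly ramified $\SO_{2n+2}$ is normal. So the basic non-normality result \cite[Corollary 6.2]{HLR} does not extend to wild groups.

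The proof starts from the tangent space criterion of \cite{HLR}, but applies it to the whole admissible locus instead of its components. This matters, because a union of normal Schubert varieties can be the reduced special fiber of a non-normal local model. Example \ref{e:pgl2} shows this by a direct computation. It contradicts the first assertion of \cite[Corollary 1.6(1)]{HLR} and cases (1b), (1c) of \cite[Theorem 1.5]{Bie}, in the numbering of the arXiv versions. We do not use these statements.

Section \ref{s:lm} reduces the problem to vertices. Section \ref{s:bounds} excludes tangent vectors by lattice conditions, and Section \ref{s:tangent} constructs tangent vectors from distributions of order two. Section \ref{s:class} shows that the two methods together decide every case. We do not determine the normal locus of a non-normal $M$. Apart from Corollary \ref{c:unram}, we also do not treat arbitrary central quotients of products of Weil restrictions.

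\section{Local models}\label{s:lm}

In Sections \ref{s:lm}--\ref{s:tangent} the group $G$ is either split, or absolutely almost simple with $p\mid\#\pi_1(G_\der)$. Odd ramified unitary groups in characteristic $2$ therefore do not occur. Put $O=k[\![t]\!]$.

\subsection{Admissible loci}
Fix a maximal split torus $S$ with centralizer $T$, and a Borel subgroup containing $T$. Let $V$ be the apartment of $S$ in the reduced building, with a Chevalley--Steinberg point as origin. Its walls are the hyperplanes $\beta=m$, where $m\in\Z$ and $\beta$ lies in the \'echelonnage root system $\Sigma$. We write $W_0$ and $W_{\rm aff}$ for the finite and affine Weyl groups, and $\alpha_i$ and $\omega_i$ for the simple roots and fundamental weights of $\Sigma$.

An inertia coinvariant $\lambda$ of $X_*(T)$ has a representative $t^\lambda\in T(F)$. We orient $V$ so that $t^\lambda$ acts by $v\mapsto v+\lambda$. For split $G$ this means that the root element $x_\alpha(t^m)$ fixes the half-apartment $\alpha\leq m$. Let $\alc$ be the dominant alcove at the origin. Its vertices are $v_0=0$ and $v_j=\cw j/a_j$, where $\sum a_j\alpha_j$ is the highest root.

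For $y\in V$ let $P_y\subset LG_\scon$ be the positive loop group of the parahoric at $y$. Fix a dominant $\mu$, a facet $\ff\subset\bar\alc$ and a point $v\in\ff$. Put $\Fl_v=LG_\scon/P_{v+\mu}$. Its $k$-points form the $G_\scon(F)$-orbit of $v+\mu$ in the building. Define
\[
X_v=X_v(\mu)=\bigcup_{\lambda\in W_0\mu}\overline{P_v\cdot(v+\lambda)}\subset\Fl_v,\qquad A_v=A_v(\mu)=X_v(k)\cap V,
\]
with the reduced structure on $X_v$. Every $P_v$-orbit in $X_v$ meets $A_v$. The morphism
\[
\pi\colon\Fl_v\to\Fl_{G,\ff},\qquad g\mapsto g\,t^\mu
\]
is injective on $k$-points and maps $X_v$ onto the admissible locus. We use the following known results.

\begin{theorem}\label{t:known}
\begin{enumerate}
\item \textup{(\cite{Fal}, \cite[Theorem 8.4]{PR}, \cite[Section 4]{FHLR})} The Schubert varieties in $\Fl_v$ are normal and compatibly Frobenius split.
\item \textup{(\cite{Zhu,PZ,HR}, \cite[Theorems 1.1 and 1.2]{FHLR})} The special fiber of the normalization $\widetilde M$ of $M$ is the seminormalization of the admissible locus.
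\item \textup{(\cite{HH})} As a set, $X_v$ is the intersection of the preimages of the $X_{v'}$, where $v'$ runs through the vertices of $\ff$.
\end{enumerate}
\end{theorem}

For tame groups, (2) is the theorem of \cite{Zhu,PZ} applied to a $z$-extension, see \cite[Section 2.6]{HPR}. By (1) the scheme $X_v$ is seminormal, and $\pi$ is an isomorphism on each Iwahori orbit. So (2) identifies the special fiber of $\widetilde M$ with $X_v$, compatibly with the maps to $\Fl_{G,\ff}$.

\subsection{The kernel on tangent spaces}\label{s:kernel}
The fundamental weights identify $T_\scon$ with $\prod_i\Res_{F_i/F}\mathbb G_m$, where $i$ indexes the simple roots of $\Sigma$. Put $\ft=\Lie T_\scon=\bigoplus F_i$ and $\ft_O=\bigoplus O_{F_i}$. Let $\mathcal T$ be the connected N\'eron model of $T$, and define
\[
\kk=\ker\big(\ft/\ft_O\to\Lie T/\Lie\mathcal T\big).
\]
For $\xi\in\ft/\ft_O$ let $\ord_i(\xi)\geq0$ be the pole order of its $i$-th component, measured in $F_i$. If $\kk\neq0$, let $e(G)$ be the least value of $\max_i\ord_i(\xi)$ on $\kk\setminus\{0\}$.

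The space $\kk$ contains the image of $\Lie\ker(G_\scon\to G_\der)$. It is contained in the space $\kk_\ad$ attached to $G_\ad$. Since $T_\ad$ is induced, $\kk_\ad$ consists of the classes on which all absolute simple roots are integral. If $G$ is split, then $\kk=\fz\otimes_kF/O$, where $\fz=\ker(X_*(T_\scon)\otimes k\to X_*(T)\otimes k)$.

For $y\in A_v$ we have $T_y\Fl_v=\Lie G_\scon/\Lie P_y$, and its zero weight space under $S$ is $\ft/\ft_O$. Put
\[
C_y=T_yX_v\cap(\ft/\ft_O).
\]

\begin{lemma}\label{l:kernel}
The kernel of $d\pi$ at $y$ is $\kk$. The elements of root subgroups lying in $P_y$ act trivially on it, and so does $W_0$.
\end{lemma}

\begin{proof}
The groups $G_\scon$ and $G$ have the same filtered root subgroups. So $d\pi$ is bijective on the nonzero weight spaces, which gives the first claim. Let $g\in P_y$ lie in a root subgroup and let $\xi\in\kk$. Then $g\xi-\xi$ lies in the kernel and also in the sum of the nonzero weight spaces, so it vanishes. This argument applies to the parahoric of any point of $V$. A reflection is represented by a product of root elements fixing its wall, so it acts trivially on $\kk$.
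\end{proof}

\subsection{Folding}
Let $H$ be a wall and $y'\notin H$. Suppose that $v$ is not in the open half-apartment bounded by $H$ which contains $y'$. We then say that $y'$ \emph{folds} to $y=s_Hy'$.

There is a homomorphism $\SL_{2,k}\to LG_\scon$ whose two unipotent subgroups lie in root subgroups and fix the two half-apartments bounded by $H$. Its Weyl element $\dot s$ acts as $s_H$. Let $B'\subset\SL_2$ be the Borel subgroup fixing $y'$. The next lemma is a form of Peterson translation, compare \cite{CK}.

\begin{lemma}\label{l:fold}
Suppose $y'\in A_v$ folds to $y$. Then $y\in A_v$, and $\dot s\,\mathfrak m\subset T_yX_v$ for every $B'$-stable subspace $\mathfrak m\subset T_{y'}X_v$. In particular $\kk\cap C_{y'}\subset\kk\cap C_y$.
\end{lemma}

\begin{proof}
The unipotent subgroup $U$ opposite to $B'$ maps into $P_v$. The set of $g\in\SL_2$ with $gy'\in X_v$ and $g\mathfrak m\subset T_{gy'}X_v$ is closed and contains $UB'$. So it contains $\dot s$. The last claim follows from Lemma \ref{l:kernel}.
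\end{proof}

Let $\tau$ be the transformation of $V$ in $W_{\rm aff}t^\mu$ which stabilizes $\alc$. Successive folds in the walls of $\alc$ carry any point of $A_v$ to $\tau v$. Hence
\[
\kk_v=\kk_v(\mu):=\kk\cap C_{\tau v}\quad\text{contains}\quad\kk\cap C_y\ \text{ for all }y\in A_v.
\]
By Lemma \ref{l:kernel}, the space $\kk_v$ does not change when $v$ is moved by a length zero element of the Iwahori--Weyl group of $G_\ad$.

\subsection{Normality}

\begin{proposition}\label{p:crit}
The following are equivalent: $M$ is normal; $\pi|_{X_v}$ is a closed immersion; $\kk_v=0$. Moreover, $\kk_v=\bigcap\kk_{v'}$, where $v'$ runs through the vertices of $\ff$.
\end{proposition}

\begin{proof}
The scheme $M$ is normal if and only if the finite morphism $\widetilde M\to M$ is a closed immersion. As $M$ is proper over a discrete valuation ring, Nakayama's lemma allows us to test this on the special fiber. There the morphism is $\pi|_{X_v}$. This map is proper and injective on $k$-points. So it is a closed immersion if and only if it is injective on all tangent spaces. By equivariance and Lemma \ref{l:kernel}, this means $\kk\cap C_y=0$ for all $y\in A_v$, that is, $\kk_v=0$.

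The projections $\Fl_v\to\Fl_{v'}$ are smooth, so the preimages of the $X_{v'}$ are reduced unions of Schubert varieties. Their scheme-theoretic intersection is reduced by Theorem \ref{t:known}(1), and hence equals $X_v$ by Theorem \ref{t:known}(3). Now take tangent spaces at $\tau v$. The projections induce the identity on $\ft/\ft_O$, which gives the last claim.
\end{proof}

If $v$ is special, then $X_v$ is the normalization of the Schubert variety of $\mu$ in $\Fl_{G,\ff}$. That variety is therefore normal if and only if $\kk_v=0$. So Corollary \ref{c:grass} follows from Theorem \ref{t:main}.

\section{Bounds on pole orders}\label{s:bounds}

The inequalities of this section are infinitesimal versions of the permissibility conditions of Kottwitz--Rapoport \cite{KR}. Lattice conditions are used to bound tangent spaces in \cite{KPZ,BHY}, and to describe local models in \cite{LRVW}. We assume that $G$ is not an odd ramified unitary group.

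Fix $i$, and let $\tilde\omega_i$ be an absolute fundamental weight above $\omega_i$. Choose a finite extension $E/F$ which splits $G$ and over which the image of $t^\mu$ in $T_\ad(F)$ lifts to some $z\in T_\scon(E)$. Normalize the valuation of $E$ by $\val(F_i^\times)=\Z$. Absolute weights then define linear forms on $V$, and $\tilde\omega_i$ defines $\omega_i$. The element $\rho=\tilde\omega_i(z)$ has valuation $\langle\omega_i,\mu\rangle$. Let $N_\scon$ be the normalizer of $T_\scon$. For $\lambda\in W_0\mu$ choose an $N_\scon(F)$-conjugate $z_\lambda$ of $z$ which translates by $\lambda$.

Let $\mathcal V$ be the Weyl module over $E$ of highest weight $\tilde\omega_i$. Its standard lattice gives a valuation on each weight space. For $w\in V$ define the \emph{level} of a vector, written as a sum of weight vectors, by
\[
\ell_w\Big(\sum e_\chi\Big)=\min_\chi\big(\val(e_\chi)-\chi(w)\big).
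\]
The description of the filtered root subgroups in \cite[Section 4.2]{BT} shows that $P_w$ preserves $\ell_w$, and that $\ell_{gw}(ge)=\ell_w(e)$ for $g\in N_\scon(F)z$. Each $\rho z_\lambda^{-1}$ acts on each weight space by an integral scalar.

\begin{lemma}\label{l:lattice}
Let $L\subset\mathcal V$ be a finitely generated $O_E$-module stable under $P_v$ and under all $\rho z_\lambda^{-1}$. Let $g\in N_\scon(F)z$ with $y=gv\in A_v$. If the class of $\xi\in\ft$ lies in $C_y$, then $\rho g^{-1}\xi L\subset L$.
\end{lemma}

\begin{proof}
The condition $\rho h^{-1}L\subset L$ on $h\in LG_\scon\cdot z$ is closed. It is invariant under $P_v$ on both sides and holds for all $z_\lambda$. So it defines a closed subfunctor of $\Fl_v=LG_\scon z/P_v$ which contains the reduced scheme $X_v$. Apply it to the $k[\varepsilon]$-point $h=(1+\varepsilon\xi)g$.
\end{proof}

\begin{proposition}\label{p:bound}
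Let $\xi\in\kk_v(\mu)$ with $\ord_i(\xi)>0$, and let $\gamma\in W_0\omega_i$. The inequality
\begin{equation}\label{eq:bound}
\ord_i(\xi)+\langle\gamma,\tau w-w\rangle\leq\langle\omega_i,\mu\rangle
\end{equation}
holds in each of the following situations:
\begin{enumerate}
\item $w=v$;
\item $G$ is split, $w\in\bar\alc$, and $\langle\gamma,\alpha^\vee\rangle\geq0$ for the gradient $\alpha$ of every simple affine root vanishing at $v$.
\end{enumerate}
In particular $\ord_i(\xi)\leq\langle\omega_i,\mu\rangle$.
\end{proposition}

\begin{proof}
Let $e$ be a weight vector whose weight is the element of $W_0\tilde\omega_i$ above $\gamma$. Since $\xi$ is $W_0$-invariant, a representative of $\xi$ acts on $e$ by a scalar of valuation $-\ord_i(\xi)$. Choose $g$ acting as $\tau$. Then
\[
\ell_w(\rho g^{-1}\xi e)=\ell_w(e)+\langle\omega_i,\mu\rangle-\ord_i(\xi)-\langle\gamma,\tau w-w\rangle.
\]
So it suffices to find $L$ as in Lemma \ref{l:lattice} with $e\in L\subset\{\ell_w\geq\ell_w(e)\}$.

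In (1) take $L=\{\ell_v\geq\ell_v(e)\}$. In (2) take the $O_E$-span of $P_ve$. It is stable under $T_\scon(k)$, hence is the sum of its weight spaces, hence is stable under the $\rho z_\lambda^{-1}$. Let $I$ be the Iwahori subgroup of $\alc$. The root subgroups of the reductive quotient of $P_v$ which do not come from $I$ fix $e$, by the assumption on $\gamma$. Thus $Ie$ is dense in $P_ve$ and spans $L$. As $I\subset P_w$, the required inclusion follows.

For the last claim, use (1) with a $\gamma$ such that $\langle\gamma,\tau v-v\rangle\geq0$.
\end{proof}

\section{Tangent vectors in the torus}\label{s:tangent}

We use distributions on affine flag varieties, as in \cite{Fal,HLR}. For $y\in A_v$ let $D_y$ be the space of distributions on $X_v$ supported at $y$, and let $\delta\in D_y$ be evaluation at $y$. The Lie algebra $\Lie G_\scon$ acts on the distributions of $\Fl_v$ at $y$. The following facts are immediate from the definitions.
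\begin{itemize}
\item An element $\eta\in\Lie G_\scon$ is tangent to $X_v$ at $y$ if and only if $\eta\delta\in D_y$.
\item The space $D_y$ is stable under $\Lie P_v$. So $T_yX_v$ is stable under brackets with $\Lie P_v\cap\Lie P_y$.
\item Let $x_1,x_2$ be one-parameter subgroups with derivatives $e_1,e_2$. If $x_1(c_1)x_2(c_2)y\in X_v$ for all $c_1,c_2\in k$, then $e_1e_2\delta\in D_y$.
\end{itemize}

\subsection{Rank one}
For $\beta\in\Sigma$ let $G_\beta\subset G_\scon$ be the semisimple subgroup of rank one attached to $\beta$. We say that $\beta^\vee$ is \emph{interior at $y$} if both points $y\pm\beta^\vee$ lie in $A_v$. This property is preserved when $y$ is folded in the wall of a root orthogonal to $\beta$.

\begin{lemma}\label{l:tree}
Let $r\geq1$ be an integer with $y\pm r\beta^\vee\in A_v$. Then $gy\in X_v$ for all $g\in G_\beta(F)$ with $d(gy,y)\leq r\|\beta^\vee\|$.
\end{lemma}

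\begin{proof}
Consider the orbit of $y$ under the affine Weyl group of $G_\beta$. It lies on the line $y+\mathbb R\beta^\vee$, and consecutive points are exchanged by the wall midway between them. We claim that an orbit point lying between two orbit points of $A_v$ is in $A_v$. Indeed, if the midway wall just above it has $\beta$-value at least $\beta(v)$, it is reached from the upper point by folds. Otherwise it is reached from the lower point by folds.

Now choose an Iwahori subgroup of $G_\beta(F)$ contained in $P_v$. It moves $gy$ to an orbit point on the line. This is a retraction of the tree of $G_\beta$, so it does not increase the distance to $y$. By the claim the resulting point lies in $A_v$. Hence $gy\in X_v$.
\end{proof}

The coweights whose dominant conjugate is $\leq\mu$ arise from $W_0\mu$ by repeatedly filling in coroot strings. So the claim in the proof also gives the well-known fact that $v+\lambda\in A_v(\mu)$ for every such $\lambda$. In particular,
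\begin{equation}\label{eq:mono}
\kk_v(\mu')\subset\kk_v(\mu)\qquad\text{for }\mu'\leq\mu.
\end{equation}

Suppose $G_\beta=\Res_{F_\beta/F}\SL_2$, and let $\varpi$ be a uniformizer of $F_\beta$. Write $h(\beta^\vee)\in\ft/\ft_O$ for the image of ${\rm diag}(\varpi^{-1},-\varpi^{-1})$. It is well defined up to a scalar. For split $G$ it is $\beta^\vee t^{-1}$. The following is familiar at special level, compare \cite{KPZ,PZh}.

\begin{corollary}\label{c:interior}
If $G_\beta=\Res_{F_\beta/F}\SL_2$ and $\beta^\vee$ is interior at $y$, then $h(\beta^\vee)\in C_y$.
\end{corollary}

\begin{proof}
Choose $m\in\Z$ with $m\leq\beta(y)\leq m+1$. The groups $x_\beta(c\varpi^m)$ and $x_{-\beta}(c\varpi^{-m-1})$ fix the walls $\beta=m$ and $\beta=m+1$, respectively. So their products, in either order, move $y$ by at most $\|\beta^\vee\|$. By Lemma \ref{l:tree} their derivatives satisfy $e_1e_2\delta,\,e_2e_1\delta\in D_y$. Finally $[e_1,e_2]=\pm h(\beta^\vee)$.
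\end{proof}

\begin{example}\label{e:pgl2}
Let $G={\rm PGL}_2$, $p=2$, $\mu=\alpha^\vee$ and $\ff=\alc$. Near the base point, $X_v$ is the union of two planes:
\[
\begin{pmatrix}1+at^{-1}&b\\ ct^{-1}&1+dt^{-1}\end{pmatrix},\qquad a+d=bc,\quad ad=0.
\]
The tangent space of each plane is spanned by root vectors. So both components embed into $\Fl_{G,\alc}$, and all admissible Schubert varieties are normal. However, the scalar matrix $1+\varepsilon t^{-1}$ satisfies the equations and is killed by $\pi$. Hence $M$ is not normal, in equal or in mixed characteristic.
\end{example}

\subsection{Moving tangent vectors}

\begin{lemma}\label{l:move}
Let $G$ be split, $y\in A_v$ and $h\in X_*(T_\scon)\otimes k$.
\begin{enumerate}
\item Suppose $ht^{-1}\in C_y$. If a wall of $\alpha$ contains $v$ and $y$, and $\alpha(h)\neq0$, then $\alpha^\vee t^{-1}\in C_y$.
\item Suppose that $\beta^\vee$ is interior at $y$, that $0<\beta(y)<1$ and that $\beta(v)\geq0$. Put $y'=s_\beta y$. If $ht^{-1}\in C_{y'}$, then $ht^{-1}\in C_y$.
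\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the reflection $s_\alpha$ is represented in $P_v\cap P_y$, so it preserves $C_y$.

In (2) the point $y'$ folds to $y$, and the unipotent part of $B'$ is $x_\beta(c)$. Let $f$ be its derivative. The points $x_\beta(ct^{-1})y'$ have distance at most $\|\beta^\vee\|$ from $y$. So $ft^{-1}\in T_{y'}X_v$ by Lemma \ref{l:tree}. The span of $ht^{-1}$ and $ft^{-1}$ is $B'$-stable, and Lemma \ref{l:fold} gives $s_\beta(h)t^{-1}\in C_y$. We conclude because $\beta^\vee t^{-1}\in C_y$ by Corollary \ref{c:interior}.
\end{proof}

\subsection{Two configurations for minuscule coweights}
The next two lemmas produce tangent vectors without any interior coroot.

\begin{lemma}\label{l:B}
Let $G$ be of type ${}^2A_{2n-1}$ or ${}^2D_{n+1}$, let $y\in A_v$, and consider a subsystem of type $B_2$ of the relative roots. Assume that its short roots have walls containing both $v$ and $y$, and that its long roots have no wall containing $y$. Assume that the reflections of $y$ in the nearest walls of the long roots lie in $A_v$. Then $h(\beta^\vee)\in C_y$ for each $\beta\in\Sigma$ proportional to one of the short roots.
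\end{lemma}

\begin{proof}
Normalize $\val(t)=1$, and give the root vector of a relative root $a$ with parameter $c$ the degree $\val(c)-a(y)$. Write the given short root as $a+b$, with $a$ long and $b$ short. We have $a(v)=a(y)\in\frac12+\Z$. The reflection of $y$ in the wall $a=a(y)-\frac12$ folds to $y$. The $\SL_2$-orbit in Lemma \ref{l:fold} then shows that the root vector $e_a$ of degree $-\frac12$ lies in $T_yX_v$.

The root vectors $e_b$ and $e_{-a-b}$ of degree $0$ lie in $\Lie P_v\cap\Lie P_y$. The absolute root system is simply laced, so $[e_b,e_a]$ is a root vector for $a+b$ of degree exactly $-\frac12$. Its bracket with $e_{-a-b}$ is a nonzero multiple of $h(\beta^\vee)$ modulo $\ft_O$.
\end{proof}

In types $D_n$ and ${}^2D_{n+1}$ the roots $\pm\ep_a\pm\ep_b$ with $a,b\leq n$ generate a split subgroup ${\rm Spin}_{2n}$. For $p=2$ put
\[
z_0=(\ep_a+\ep_b)^\vee+(\ep_a-\ep_b)^\vee\in X_*(T_\scon)\otimes k.
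\]
This element is independent of $a\neq b$. It spans the Lie algebra of the kernel of the map from $G_\scon$ to the special orthogonal group.

\begin{lemma}\label{l:D}
Let $G$ be of type $D_n$ or ${}^2D_{n+1}$, let $p=2$, and let $v=v_j=\frac12(\ep_1+\dots+\ep_j)$ with $2\leq j\leq n-2$. Suppose that $y\in A_v$ agrees with $v$ in the coordinates $1,2,n-1,n$. Suppose that all sixteen points $y+\frac12(\pm\ep_1\pm\ep_2\pm\ep_{n-1}\pm\ep_n)$ lie in $A_v$. Then $z_0t^{-1}\in C_y$.
\end{lemma}

\begin{proof}
Put $\ep_{-a}=-\ep_a$. For $|a|\in\{1,2\}$, $|b|\in\{n-1,n\}$ and $\alpha=\ep_a+\ep_b$, let $e_{a,b}$ be the derivative of $x_\alpha(ct^{\alpha(y)-1/2})$. Signs can be ignored since $p=2$.

Take $a=\pm1$, $b=\pm n$, $a'=2$ and $b'=n-1$, and let $\alpha,\alpha'$ be the corresponding roots. The groups $\SL_2$ of the walls $\alpha=\alpha(y)-\frac12$ and $\alpha'=\alpha'(y)-\frac12$ commute. Their product has the orbit $\mathbb P^1\times\mathbb P^1$ through $y$. In it, the orbit of $y-\frac12(\alpha+\alpha')\in A_v$ under the unipotent subgroups contained in $P_v$ is dense. So the surface lies in $X_v$, and $e_{a,b}e_{a',b'}\delta\in D_y$.

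The roots $-\ep_a-\ep_{a'}$ and $-\ep_b-\ep_{b'}$ have walls containing $v$ and $y$. The corresponding root vectors lie in $\Lie P_v$ and kill $\delta$. Applying both, we obtain
\[
\big(e_{a,b}e_{-a,-b}+e_{a,-b'}e_{-a,b'}+e_{-a',b}e_{a',-b}+e_{-a',-b'}e_{a',b'}\big)\delta\in D_y.
\]
Sum over the four choices of $(a,b)$. Each of the last three terms occurs an even number of times. What remains is $([e_{1,n},e_{-1,-n}]+[e_{1,-n},e_{-1,n}])\delta=z_0t^{-1}\delta$.
\end{proof}

\section{The classification}\label{s:class}

We now prove Theorem \ref{t:main}. So $G$ is absolutely almost simple with $p\mid\#\pi_1(G_\der)$. Let $\mu_0$ be the least dominant coweight below $\mu$. It is zero or minuscule. For ramified $G$ let $F'=k(\!(u)\!)$ be the splitting field and $O'$ its ring of integers.

\subsection{Strategy of proof}
By Proposition \ref{p:crit}, we may argue as follows.
\begin{enumerate}
\item To prove that $M$ is normal, find one vertex $v$ of $\ff$ with $\kk_v=0$.
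\item To prove that $M$ is not normal, find one nonzero $\xi\in\kk$ which lies in $\kk_v$ for every vertex $v$ of $\ff$. By \eqref{eq:mono} we may decrease $\mu$ for this purpose.
\end{enumerate}
The space $\kk_v$ for $G$ is the intersection of $\kk$ with the space $\kk_v$ for $G_\ad$. So \emph{from now on $\kk_v$ denotes the space for $G_\ad$}, and we intersect with $\kk$ at the end.

\subsection{Split groups: first reductions}\label{s:split}
Suppose that $\Gr_{G,\leq\mu}$ is not normal. Then the local model in equal characteristic has a non-normal generic fiber, for every $\ff$. The criterion of Proposition \ref{p:crit} does not involve $K$, so $M$ is not normal. If instead $\Gr_{G,\leq\mu}$ is normal, then $\kk\cap\kk_v=0$ at every special vertex $v$. This settles all facets with a special vertex, and in particular type $A$.

For the other facets we must treat minuscule $\mu$, and show that no other $\mu$ gives a normal $M$. The space $\fz$ of the adjoint group has the following basis:
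\[
\begin{array}{c|c|l}
\text{Type}&p&\text{basis}\\ \hline
B_n&2&\alpha_n^\vee\\
C_n&2&\sum_{i\text{ odd}}\alpha_i^\vee\\
D_n&2&z_0=\alpha_{n-1}^\vee+\alpha_n^\vee,\text{ and for even $n$ also }z_1=\sum_{i\text{ odd}}\alpha_i^\vee\\
E_6&3&\alpha_1^\vee-\alpha_3^\vee+\alpha_5^\vee-\alpha_6^\vee\\
E_7&2&\alpha_2^\vee+\alpha_5^\vee+\alpha_7^\vee
\end{array}
\]

\subsection{Types $B_n$ and $C_n$}
Here $\kk=\kk_\ad$, and $\Gr_{G_\ad,\leq\mu}$ is non-normal for all non-minuscule $\mu\neq0$ by \cite[Theorem 1.1]{BR}. For minuscule $\mu$ we have $\langle\omega_n,\mu\rangle=\frac12$ in type $B_n$ and $\langle\omega_1,\mu\rangle=\frac12$ in type $C_n$. So $\kk_v=0$ for all $v$ by Proposition \ref{p:bound}.

\subsection{Type $D_n$, $n\geq4$}\label{s:D}
The non-special vertices are $v=v_j=\frac12(\ep_1+\dots+\ep_j)$ with $2\leq j\leq n-2$. Call a pair $(a,b)$ \emph{mixed} if $a\leq j<b$. The roots $\pm\ep_a\pm\ep_b$ then take values in $\frac12+\Z$ at $v$. If $v+\lambda\in A_v$, folding in their walls allows the following replacements of $(\lambda_a,\lambda_b)$:
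\begin{equation}\label{eq:moves}
(\tfrac12,\tfrac12)\leadsto(0,0),\qquad(\tfrac32,\tfrac12)\leadsto(1,1),\qquad(1,0)\leadsto(\tfrac12,\tfrac12)\leadsto(0,0).
\end{equation}
The same holds after changing the sign of either coordinate throughout. The next two lemmas give the theorem in type $D_n$, because $z_0\in\fz$ exactly when $G_\der$ is $\SO_{2n}$ or ${\rm PSO}_{2n}$.

\begin{lemma}
If $\mu\neq\mu_0$ and $v$ is not special, then $\kk_v$ contains $z_0t^{-1}$, and also $z_1t^{-1}$ for even $n$.
\end{lemma}

\begin{proof}
By \cite[Section 7.5]{BR} and the diagram automorphism, we may assume that $\mu$ is $\ep_1+\ep_2$, $\ep_1+\ep_2+\ep_3$ or $(\frac32,\frac12,\dots,\frac12,-\frac12)$. We apply Corollary \ref{c:interior} in each case.

In the first case all coroots are interior at $v$.

In the second case let $(a,b)$ be mixed, and choose a mixed pair $(a',b')$ disjoint from it. By \eqref{eq:moves} the points $v\pm\ep_a\pm\ep_b+\ep_{a'}$ fold to $v\pm\ep_a\pm\ep_b$. So the coroots of all mixed pairs are interior at $v$. They generate the coroot lattice.

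In the third case the coroots $\ep_a-\ep_b$ are interior at $v+\cw n$, which gives $z_1$. Next put $y=v+\frac12(\ep_3+\dots+\ep_{n-2})$. Apply the second move of \eqref{eq:moves} to the pair $(1,n)$ and the first move to the pair $(2,n-1)$. The parity condition on $W_0\mu$ can be met by the signs in the pair $(2,n-1)$. So all four points $y\pm\ep_1\pm\ep_n$ lie in $A_v$, which gives $z_0$.
\end{proof}

\begin{lemma}\label{l:Dmin}
Let $\mu$ be minuscule and $v$ a vertex. If $\mu\in\{\cw{n-1},\cw n\}$ and $v=v_j$ with $3\leq j\leq n-3$, then $z_0t^{-1}\in\kk_v\subset z_0\otimes F/O$. Otherwise $\kk_v=0$.
\end{lemma}

\begin{proof}
At special vertices the Schubert variety is smooth, so assume that $v=v_j$ is not special. For $\mu=\cw1$ we have $\langle\omega_{n-1},\mu\rangle=\langle\omega_n,\mu\rangle=\frac12$, and Proposition \ref{p:bound} gives $\kk_v=0$.

By symmetry it remains to treat $\mu=\cw n$. As $\langle\omega_1,\mu\rangle=\frac12$, we get $\kk_v\subset z_0\otimes F/O$. Moreover $\tau v_j=v_{n-j}$. For $j\in\{2,n-2\}$, some $\gamma\in W_0\omega_{n-1}$ has $\langle\gamma,\tau v-v\rangle=\frac{n-4}4$, while $\langle\omega_{n-1},\mu\rangle=\frac{n-2}4$. So $\kk_v=0$ by \eqref{eq:bound}.

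For $3\leq j\leq n-3$ put $y=v+\frac12(\ep_4+\dots+\ep_{n-3})$. The pair $(3,n-2)$ is mixed. Folding it to $(0,0)$ removes the parity condition on the remaining signs. So the sixteen points of Lemma \ref{l:D} lie in $A_v$. They fold to $y$, and that lemma applies.
\end{proof}

\subsection{Types $E_6$ and $E_7$}
We identify roots with coroots and weights with coweights. If $\mu_0=0\neq\mu$, then all roots are interior at $v$, and $M$ is not normal. So we may assume $\mu_0=\omega_1$ in type $E_6$ and $\mu_0=\omega_7$ in type $E_7$. Then $\tau$ permutes the nodes of the affine diagram by $(0\,1\,6)(2\,3\,5)$ and by $(0\,7)(1\,6)(3\,5)$, respectively.

\begin{lemma}
If $\mu=\mu_0$, then $\kk_v=0$ at every vertex.
\end{lemma}

\begin{proof}
In type $E_6$ this follows from $\langle\omega_6,\omega_1\rangle=\frac23$. In type $E_7$ it suffices to treat $v_2,v_4,v_5,v_6$. Apply Proposition \ref{p:bound}(2) with $i=2$, $w=v_7$ and, respectively,
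\[
\gamma=-\omega_2,\qquad\omega_2-\omega_4,\qquad\omega_1-\omega_5,\qquad\omega_5-2\omega_6.
\]
These weights arise from $-\omega_2\in W_0\omega_2$ by the reflections $s_1,\dots,s_6$. They pair with the lowest root to $2,2,1,1$, so the hypothesis on $\gamma$ holds. As $\tau w-w=-\omega_7$, we get $\langle\gamma,\tau w-w\rangle=\langle\omega_2,\mu\rangle$. So $\ord_2$ vanishes on $\kk_v$, and $\kk_v=0$.
\end{proof}

\begin{lemma}
If $\mu\neq\mu_0$ and $v$ is not special, then $\fz t^{-1}\subset\kk_v$.
\end{lemma}

\begin{proof}
By \cite[Sections 7.6 and 7.7]{BR} we may assume $\mu=\omega_5$ in type $E_6$ and $\mu=\omega_2$ in type $E_7$. If a root $\beta$ is orthogonal to $\lambda\in W_0\mu_0$, then $\lambda\pm\beta\in W_0\mu$. So $\beta$ is interior at $v+\lambda$.

Put $y=\tau v$. We first show that every root $\beta$ fixed by the linear part $\bar\tau$ of $\tau=t^{\mu_0}\bar\tau$ is interior at $y$. Since $\tau$ has a fixed point, $\beta$ is orthogonal to $\mu_0$. Moreover $\bar\tau$ is a product of reflections in roots orthogonal to $\beta$. So $v+\mu_0$ and $y$ are conjugate under the affine Weyl group of these roots. One closed alcove of that group contains both $v$ and $y$. Hence $v+\mu_0$ is carried to $y$ by folds orthogonal to $\beta$, and the assertion follows.

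Say that we \emph{have} a root $\alpha$ if $\alpha t^{-1}\in C_y$.

\emph{Type $E_6$.} The roots $\alpha_4$ and $\alpha_2+\alpha_3+\alpha_4+\alpha_5$ are fixed by $\bar\tau$. It suffices to treat $v_4$ and $v_2$. For $v=y=v_4$, Lemma \ref{l:move}(1) leads from $\alpha_4$ to $\alpha_3,\alpha_5$, and then to $\alpha_1,\alpha_6$.

For $v=v_2$ we have $y=v_3$, and the same lemma gives $\alpha_5$ and $\alpha_6$. Applying $s_5$ shows that $\beta=\alpha_2+\alpha_3+\alpha_4$ is interior at $y$. Here $\beta(v)=\beta(y)=\frac12$ and
\[
y'=s_\beta y=\tfrac12(\omega_1-\omega_2+\omega_5).
\]
Take $\lambda=\omega_5-\omega_2\in W_0\mu_0$. The root $\omega_5-\omega_1=\alpha_2+\alpha_3+2\alpha_4+2\alpha_5+\alpha_6$ has value $\frac32$ at $v+\lambda$ and value $\frac12$ at $v$. Folding in its wall of value $1$ carries $v+\lambda$ to $y'$. This root and $\lambda$ are orthogonal to $\alpha_3$, so $\alpha_3$ is interior at $y'$. By Lemma \ref{l:move}(2) we have $\alpha_3$, and then $\alpha_1$ by Lemma \ref{l:move}(1).

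\emph{Type $E_7$.} The roots $\alpha_2$, $\alpha_4$, $\beta=\alpha_3+\alpha_4+\alpha_5$ and $\beta+\alpha_1+\alpha_6$ are fixed by $\bar\tau$. It suffices to treat $v_1,\dots,v_4$. Lemma \ref{l:move}(1) leads from $\beta+\alpha_1+\alpha_6$ to $\alpha_7$. If $v\neq v_3$, it also leads from $\alpha_4$ to $\alpha_5$, and we are done.

For $v=v_3$ we have $y=v_5$, $\beta(v)=\beta(y)=\frac13$ and
\[
y'=s_\beta y=\tfrac13(\omega_1+\omega_2-\omega_3+\omega_6).
\]
Take $\lambda=\omega_1+\omega_2-\omega_3\in W_0\mu_0$. Consider the following roots, given by their coefficients in $\alpha_1,\dots,\alpha_7$:
\begin{align*}
(1,1,1,1,1,1,1)&=\omega_1+\omega_2-\omega_4+\omega_7,\\
(1,1,1,2,1,0,0)&=\omega_1-\omega_3+\omega_4-\omega_6,\\
(1,2,2,3,2,1,0)&=\omega_2-\omega_7.
\end{align*}
Each has value less than $1$ at $v$. Fold $v+\lambda$ in their walls of value $1$, in this order. At each step the root has value $\frac43$ at the current point, and the last point is $y'$. These roots and $\lambda$ are orthogonal to $\alpha_5$. So $\alpha_5$ is interior at $y'$, and Lemma \ref{l:move}(2) gives $\alpha_5$.
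\end{proof}

This proves Theorem \ref{t:main} for split groups.

\subsection{Proof of Corollary \ref{c:unram}}\label{s:cor}
For any split group, $X_v$ is the product of the corresponding schemes for the simple factors. Let $\fz_0$ be the span of the elements $z_0$ of the exceptional factors if $p=2$, and let $\fz_0=0$ otherwise. The results above and Proposition \ref{p:crit} give, for the adjoint group and $v\in\ff$,
\[
\fz_0t^{-1}\subset\kk_v\subset\fz_0\otimes F/O.
\]
As $\kk=\fz\otimes F/O$, the model $M$ is non-normal exactly when $\fz\cap\fz_0\neq0$. This is the stated condition. \qed

\subsection{Types ${}^3D_4$ and ${}^2E_6$}
Here $p=2$ and $p=3$, respectively. So $F'/F$ is tame, and we take $u$ to be a root of $t$. Type ${}^6D_4$ does not occur, since $S_3$ is not an inertia group in characteristic $2$.

The Lie algebra of the center of $G_\scon$ maps to zero in $\Lie G$. For ${}^3D_4$ it contains the element with component $u^{-1}$ at the orbit of the outer nodes and $0$ at the central node. For ${}^2E_6$ it contains $u^{-1}$ times the element in the table of Section \ref{s:split}. In both cases we obtain a nonzero $\xi\in\kk$ in the span of the $h(\alpha_i^\vee)$ with $F_i=F'$. These $\alpha_i^\vee$ are the short simple coroots. Since $\mu_0=0\neq\mu$, all short coroots are interior at $v$. So $M$ is not normal.

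\subsection{Type ${}^2D_{n+1}$, $n\geq3$}
Here $p=2$. The coroots of $\Sigma$ are $\pm\ep_a\pm\ep_b$ and $\pm\ep_a$. The vertices are $v_j=\frac12(\ep_1+\dots+\ep_j)$ for $0\leq j\leq n$, and $\omega_n=\sum\ep_a$. We have $F_n=F'$, and $F_i=F$ for $i<n$.

An element $(h_i)$ of $\ft/\ft_O$ lies in $\kk_\ad$ if and only if $h_{n-1}=0$, $h_{n-2}=\Tr h_n$, and $h_{i-1}=h_{i+1}$ for $1\leq i\leq n-2$, where $h_0=0$. Note that $\Tr(u^{-1}O')\subset O$. So the elements of $\kk_\ad$ with $\ord_n\leq1$ are the multiples of $\xi_1=h(\ep_n)$. The element $\xi_2=z_0t^{-1}$ has $\ord_n=2$. It lies in $\kk$, because every nontrivial central $F$-subgroup of $G_\scon$ contains the kernel of the map to $\SO_{2n+2}$. Thus $e=e(G)$ is $1$ or $2$, we have $\xi_e\in\kk$, and $\ord_n\geq e$ on $\kk\setminus\{0\}$. So the next lemma gives case (5) of the theorem.

\begin{lemma}
Let $v=v_j$. Put $d=|\mu|$ if $\mu\in\Z^n$, and $d=|\mu|-\frac n2+\min(j,n-j)$ otherwise. Then $\ord_n\leq d$ on $\kk_v$. Moreover $\xi_1\in\kk_v$ if $d\geq1$, and $\xi_2\in\kk_v$ if $d\geq2$.
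\end{lemma}

\begin{proof}
We have $\tau v_j=v_j$ if $\mu\in\Z^n$, and $\tau v_j=v_{n-j}$ otherwise. So the bound is Proposition \ref{p:bound}(1).

If $|\mu|-|\mu_0|\geq1$, then $\mu\geq\mu_0+\ep_1$. So $\ep_n$ is interior at $v+\mu_0$, which gives $\xi_1$. If $|\mu|-|\mu_0|\geq2$, then $\mu\geq\mu_0+\ep_1+\ep_2$. So $\ep_1\pm\ep_n$ are interior at $v+\mu_0$, which gives $\xi_2$.

Three cases remain, all with $\mu_0=(\frac12,\dots,\frac12)$ and $0<j<n$. The moves \eqref{eq:moves} are still valid. Put $y=v+\frac12(\ep_2+\dots+\ep_{n-1})$.
\begin{itemize}
\item For $\mu=\mu_0$, Lemma \ref{l:B} applies at $y$ to the coordinates $1,n$. It gives $\xi_1$.
\item For $\mu=\mu_0+\ep_1$, the coroots $\ep_1\pm\ep_n$ are interior at $y$ by \eqref{eq:moves}. This gives $\xi_2$.
\item For $\mu=\mu_0$ and $2\leq j\leq n-2$, Lemma \ref{l:D} applies at $v+\frac12(\ep_3+\dots+\ep_{n-2})$. It gives $\xi_2$.\qedhere
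\end{itemize}
\end{proof}

\subsection{Type ${}^2A_{2n-1}$, $n\geq2$}
Let $G_\scon$ be the special unitary group of the standard skew-hermitian form on the basis $e_{\pm1},\dots,e_{\pm n}$. The coroots of $\Sigma$ are $\pm\ep_a\pm\ep_b$, with field $F'$, and $\pm2\ep_a$, with field $F$. The vertices $0$ and $\ep_1$ are symplectic. The others are $v_j=\frac12(\ep_1+\dots+\ep_j)$ for $2\leq j\leq n$, and $v_n$ is orthogonal.

An element of $\ft$ has eigenvalues $c_a$ on $e_a$ and $-\bar c_a$ on $e_{-a}$, where $\sum_{a=1}^nc_a\in F$. Its class lies in $\kk_\ad$ if and only if all $c_a$ have the same class $c\in F'/O'$ and $\Tr c\in O$. Its components are then $ic$, and $\ord_1$ is the pole order of $c$.

Pole order $1$ occurs exactly when $p\mid n$. It then occurs only for the multiples of the element $\xi_1$ with $c=u^{-1}$, which lies in the span of the $h(\ep_a-\ep_n)$. For odd $p$ we may take $\bar u=-u$. Then $\xi_1=u^{-1}{\rm id}$ lies in $\kk$, so $e(G)=1$. For $p=2$ the element $\xi_2=t^{-1}{\rm id}=\sum h(2\ep_a)$ lies in $\kk$. Thus again $\xi_e\in\kk$ for $e=e(G)$, and $\ord_1\geq e$ on $\kk\setminus\{0\}$. The next two lemmas give cases (3) and (4) of the theorem for even $N$.

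\begin{lemma}
Let $v$ be a vertex. Put $d=\mu_1-1$ if $|\mu|$ is odd and $v$ is symplectic, and $d=\mu_1$ otherwise. Then $\ord_1\leq d$ on $\kk_v$. If $p=2$ and $d\geq2$, then $\xi_2\in\kk_v$. If $p\mid n$ and $d\geq1$, then $\xi_1\in\kk_v$, unless $\mu=\ep_1$ and $v\neq v_n$.
\end{lemma}

\begin{proof}
The bound is Proposition \ref{p:bound}(1). If $\mu\geq\mu_0+\ep_1+\ep_2$, the coroots $\ep_a-\ep_b$ are interior at $v+\mu_0$, which gives $\xi_1$. If $\mu\geq\mu_0+2\ep_1$, the coroots $2\ep_a$ are interior there, which gives $\xi_2$.

Three cases remain, all with $\mu_0=\ep_1$ and $v=v_j$ for some $j\geq2$. For $b\leq j$, a fold in the wall $\ep_b=1$ replaces a coordinate $\lambda_b=1$ of $v+\lambda$ by $0$. Given $a$, choose $b\in\{1,2\}$ different from $a$.
\begin{itemize}
\item For $\mu=2\ep_1+\ep_2$, the points $v\pm2\ep_a+\ep_b$ fold to $v\pm2\ep_a$. This gives $\xi_2$.
\item For $\mu=\ep_1+\ep_2+\ep_3$ and $a<n$, the points $v\pm(\ep_a-\ep_n)+\ep_b$ fold to $v\pm(\ep_a-\ep_n)$. This gives $\xi_1$.
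\item For $\mu=\ep_1$ and $v=v_n$, Lemma \ref{l:B} applies at $y=v$ to any two coordinates. This gives $\xi_1$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
If $\mu=\ep_1$ and $v=v_j$ with $2\leq j<n$, then $\kk_v=0$.
\end{lemma}

\begin{proof}
Otherwise $p\mid n$ and $\xi_1\in C_v$, by the previous lemma. Then $\ord_{n-1}(\xi_1)=1$. We use Section \ref{s:bounds} with $i=n-1$. Let $e=e_1\wedge\dots\wedge e_{n-1}$, let $\gamma$ be its $S$-weight, and put $r=\ell_v(e)$. Let $L$ be generated by $P_ve$ and by all vectors of level greater than $r$. Its image $\bar L$ in $\{\ell_v\geq r\}/\{\ell_v>r\}$ is a sum of $S$-weight spaces.

Up to a scalar, we may take $z_{\ep_a}$ to multiply $e_a$ by $u$ and $e_{-a}$ by $\bar u^{-1}$, for $1\leq|a|\leq n$. So $\rho z_\lambda^{-1}$ acts on this quotient as the projection onto the $S$-weights $\chi$ with $\langle\chi,\lambda\rangle=1$. Hence $L$ satisfies the hypothesis of Lemma \ref{l:lattice}.

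The relative roots with a wall through $v$ form a system $D_j\times C_{n-j}$, and only their root subgroups can act nontrivially on the quotient. The positive root subgroups fix $e$. So every weight of $\bar L$ is $\gamma$ minus a sum of positive roots of $D_j\times C_{n-j}$.

Let $g$ act on $V$ by replacing the $j$-th coordinate $x$ with $1-x$. It fixes $v$. The vector $\rho g^{-1}\xi_1e$ has level $r$ and weight $\gamma-2\ep_j$. But $2\ep_j$ is not a sum of positive roots of $D_j\times C_{n-j}$. This contradicts Lemma \ref{l:lattice}.
\end{proof}

\subsection{Type ${}^2A_{2n}$, $n\geq1$}
Here $p\mid2n+1$, and we take $\bar u=-u$. Use the hermitian form with $(e_a,e_b)=\delta_{a,-b}$ for $-n\leq a,b\leq n$, and write $\dagger$ for the adjoint. The coroots of $\Sigma$ are $\pm\ep_a\pm\ep_b$ and $\pm\ep_a$, and $\mu_0=0$. The vertices are $v_j=\frac12(\ep_1+\dots+\ep_j)$, with $v_0$ orthogonal and $v_n$ symplectic. The space $\kk=\kk_\ad$ has the basis $u^{-m}{\rm id}$, where $m>0$ is odd. Put $\xi_1=u^{-1}{\rm id}$.

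Fix $v=v_j$ and give $u^me_a$ the degree $m-\ep_a(v)$, where $\ep_0=0$ and $\ep_{-a}=-\ep_a$. This grades the endomorphisms by $\frac12\Z$, compatibly with $\dagger$. Let $E_{a,b}$ denote the matrix units. The next two lemmas give case (3) of the theorem for odd $N$.

\begin{lemma}
One has $\xi_1\in\kk_v$ if $\mu\geq\ep_1$ and $j=0$, if $\mu\geq\ep_1+\ep_2$ and $j<n$, and if $\mu\geq2\ep_1$.
\end{lemma}

\begin{proof}
Put $\eta_a=u^{-1}(E_{a,a}-2E_{0,0}+E_{-a,-a})$. Then $\xi_1=\sum_{a=1}^n\eta_a$.

Let $a>j$. By Lemma \ref{l:tree} with $r=1$, the vector $u^{-1}E_{a,-a}$ is tangent at $v$. Taking the bracket twice with $E_{0,a}-E_{-a,0}\in\Lie P_v$ gives $\eta_a\in C_v$. This settles the first case. In the second case $C_v$ contains $\eta_n$, and also $\eta_a-\eta_b=h(\ep_a-\ep_b)$ by Corollary \ref{c:interior}.

In the third case it remains to treat $a\leq j$. The exponentials of the multiples of $E_{a,0}-E_{0,-a}$ and of $u^{-1}(E_{0,a}+E_{-a,0})$ fix the walls $\ep_a=0$ and $\ep_a=1$, respectively. Their products move $v$ by at most $2\|\ep_a\|$. By Lemma \ref{l:tree} with $r=2$, the bracket of the two vectors lies in $C_v$. This bracket is $\eta_a$.
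\end{proof}

The equations in the next proof are close to those found by Arzdorf \cite{Arz} at the symplectic vertex.

\begin{lemma}
One has $\kk_v=0$ if $\mu_1=1$ and $j=n$, and if $\mu=\ep_1$ and $j>0$.
\end{lemma}

\begin{proof}
Use the big cell of the affine flag variety of ${\rm GL}_N$ over $F'$. Near $v$, a point of $X_v$ has a unique representative $g$ there with $g-1$ of negative degree. By uniqueness $g$ is unitary. Since $\mu_1=1$, the matrix $ug$ has no terms of negative degree. So $g=1+Z+Y$ with $Z$ of degree $-\frac12$ and $Y$ of degree $-1$. From $g^\dagger g=1$ we get
\[
Z^\dagger=-Z,\qquad Y+Y^\dagger=Z^2,\qquad Y^\dagger Y=0.
\]
Thus $\kk_v\subset k\xi_1$, and $\xi_1$ is the $k[\varepsilon]$-point with $Z=0$ and $Y=\varepsilon u^{-1}{\rm id}$. As $X_v$ is reduced, it suffices to find an equation which holds on $k$-points and fails for $\xi_1$.

Let $\mathcal V_s$ be spanned by the $e_a$ with $1\leq|a|\leq j$, and $\mathcal V_o$ by the other basis vectors. Both are preserved by $Y$ and interchanged by $Z$. If $j=n$, then $\mathcal V_o$ is a line. So $Y^\dagger Y=0$ forces $Y|_{\mathcal V_o}=0$, which fails for $\xi_1$.

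Now let $\mu=\ep_1$ and $j>0$. Let $\Lambda$ be the lattice of vectors of degree at least $-\frac12$. Then $ug$ has rank at most $1$ on $\Lambda/u\Lambda$. So $Y$ and $Z$ vanish on a common hyperplane in the $k$-space of vectors of degree $-\frac12$, and this space spans $\mathcal V_s$. Hence $Y'=Y-\frac12Z^2$ has rank at most $1$ on $\mathcal V_s$. On the same $k$-space the form $(Y'x,x')$ takes values in $ku^{-2}$. It is alternating because $Y'^\dagger=-Y'$. An alternating form of rank at most $1$ vanishes. So $Y'|_{\mathcal V_s}=0$, which again fails for $\xi_1$.
\end{proof}

This completes the proof of Theorem \ref{t:main}.

\subsection{The invariant $e(G)$}

\begin{lemma}\label{l:e}
Let $p=2$, and let $G$ be semisimple of type ${}^2A_{2n-1}$ or ${}^2D_{n+1}$ with $\#\pi_1(G)$ even. Then $e(G)=1$ if and only if $4\mid\#\pi_1(G)$.
\end{lemma}

\begin{proof}
An isogeny of odd degree induces an isomorphism on the Lie algebras of N\'eron models. So we may assume that $\#\pi_1(G)$ is a power of $2$. Put $R=\Res_{F'/F}\mathbb G_m$.

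Suppose $\#\pi_1(G)=2$. Project $T_\scon$ to the factor $R$ with index $1$ in the unitary case, and with index $n$ in the orthogonal case. This maps $\ker(G_\scon\to G)$ into $\mathbb G_m$, so it induces $T\to R/\mathbb G_m$. The N\'eron model of the target has Lie algebra $O'/O$. Since $u^{-1}\notin F+O'$, no element of $\kk$ has pole order $1$. Hence $e(G)=2$.

Suppose $4\mid\#\pi_1(G)$. If $G\to G_\ad$ has odd degree, then $\xi_1\in\kk_\ad=\kk$. Otherwise $G$ is unitary and $4\mid n$. Let $\phi\colon R\to T_\scon$ have components $x^i$ for $i<n$ and $1$ for $i=n$, so that $d\phi(u^{-1})=\xi_1$. Consider the isogeny
\[
R\to\mathbb G_m\times R/\mathbb G_m,\qquad x\mapsto(x\bar x,x^2).
\]
The map $\phi$ sends its kernel to the central subgroup of order $4$. So the composite $R\to T$ factors through this isogeny. Its derivative sends $u^{-1}$ to the integral element $(\Tr u^{-1},0)$. Hence $\xi_1\in\kk$.
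\end{proof}

\end{document}
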